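\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newcommand{\kk}{{\bf k}}
\newcommand{\KK}{{\bf K}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\G}{{\cal G}}
\newcommand{\B}{{\cal B}}
\newcommand{\R}{{\cal R}}
\newcommand{\X}{{\cal X}}
\newcommand{\HH}{{\cal H}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\id}{{\rm id}}

\begin{document}
\title{Coherent states on all quantum flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\v{S}koda's resolution of unity for Hopf algebras presupposes a locally trivial noncommutative principal bundle and a family of coherent states on it. We construct both for every simply connected semisimple group and every parabolic subgroup. Local triviality holds over any commutative ring and for any invertible $q$. We then extend the resolution of unity to a quantization of all functions on the quantum flag manifold, with an optimal rate of convergence. On the way we prove the asymptotics of Clebsch--Gordan coefficients conjectured by Bhattacharjee, Giselsson and Neshveyev. Finally, we determine all families of minimal uncertainty.

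\smallskip\noindent
AMS classification: 14A22, 17B37, 20G42, 46L67, 81R30.
\end{abstract}

The coherent states of {\sc Perelomov}~\cite{Pe} form the orbit of a highest weight vector in an irreducible representation of a compact Lie group. The average of the projections onto them is a multiple of the identity. {\sc \v{S}koda}~\cite{Sk1} carried this over to a Hopf $*$-algebra $\G$ with a Haar integral. He starts from a quotient Hopf algebra $\B$, a simple unitary $\G$-comodule with a vector on which $\B$ coacts by a group-like element $\chi$, and a Zariski local trivialization of $\G$ as a principal $\B$-bundle. His main theorem (Theorem~5 of~\cite{Sk1}) says that, if a family $C$ of coherent states exists, then
\[ \int |C\rangle\, d\mu(\chi)\,\langle C| = \alpha\cdot\id \]
for some scalar $\alpha$. The scalar is computed for $SU_q(2)$, and it is left open whether the states have minimal uncertainty.

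The hard hypothesis is the trivialization. \v{S}koda obtained it in type $A$ from a quantum Gauss decomposition (\cite{Sk2}; the theorems there are stated for the Borel subgroup). {\sc Aschieri, Fioresi} and {\sc Latini}~\cite{AFL} developed a theory for general $G\to G/P$ in which local cleftness is again a hypothesis, and verified it for projective spaces. For $P=B$ in arbitrary type, the charts have been studied by {\sc Joseph}~\cite{Jo}, {\sc Lunts} and {\sc Rosenberg}~\cite{LR}, and {\sc Tanisaki}~\cite{Ta1,Ta2}.

We prove that ${\cal O}_q(G)$ is a Zariski locally trivial ${\cal O}_q(P)$-bundle for all $G$ and $P$, over any commutative ring and at any invertible $q$ (Theorem~\ref{thm:bundle}). Coherent families then exist automatically. So the resolution of unity holds with no hypothesis, and with an explicit positive constant, in every irreducible representation of every compact Drinfeld--Jimbo quantum group (Theorem~\ref{thm:unity}).

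That formula quantizes only the function $1$. Inserting an arbitrary function on the quantum flag manifold gives a Toeplitz operator. For $0<q<1$ we show that this quantization is multiplicative and isometric up to an exponentially small error as the highest weight grows. The rate we find for the Berezin transform is optimal, and for $q>1$ that transform does not converge to the identity (Theorem~\ref{thm:toeplitz}). The proof needs the asymptotics of Clebsch--Gordan coefficients which {\sc Bhattacharjee, Giselsson} and {\sc Neshveyev}~\cite{BGN} conjectured, and verified for $SU(N)$ when the weight is regular or a multiple of the first fundamental weight. We prove them for all types and weights (Theorem~\ref{thm:CG}). Lastly we answer \v{S}koda's question on uncertainty and prove a converse (Theorem~\ref{thm:unc}).

\medskip
{\bf Notation.} We write $\Delta,\epsilon,S$ for coproduct, counit and antipode, and $\rho$ for right coactions. The group $G$ is simply connected and semisimple, with simple roots $\alpha_i$, Weyl group $W$ and half-sum of positive roots $\varrho$. Short roots have $(\alpha,\alpha)=2$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$. For any weight $\nu$ put $\Omega(\nu)=(\nu,\nu+2\varrho)$. Inner products are antilinear in the first argument.

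\section{Prerequisites on quantum groups and covers}

We treat two cases in parallel:
\begin{itemize}
\item[(A)] $\kk={\mathbb Z}[q,q^{-1}]$ and $\KK={\mathbb Q}(q)$;
\item[(B)] $\kk=\KK=\CC$, and $q\ne0$ is not a root of unity.
\end{itemize}
Let $U=U^-U^0U^+$ be the quantized enveloping algebra over $\KK$, with
\[ \Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad \Delta K_i=K_i\otimes K_i. \]
Modules are finite-dimensional of type~1 unless stated otherwise. Their matrix coefficients $c_{\xi,m}(x)=\xi(xm)$ form a Hopf algebra $\G_\KK$, with $c_{\xi,m}c_{\xi',m'}=c_{\xi\otimes\xi',m\otimes m'}$. If $\xi$ is supported on the $\mu$-weight space, we say that $\xi$ and $c_{\xi,m}$ have {\bf row weight} $\mu$. If $m$ is a weight vector as well, we call $c_{\xi,m}$ homogeneous. The algebra $U$ acts on $\G_\KK$ from the right by $(fx)(y)=f(xy)$. Here $E_i$ lowers the row weight and $F_i$ raises it. Divided powers satisfy
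\begin{equation}\label{eq:leibniz}
(fg)E_i^{(n)}=\sum_{r+s=n}q_i^{rs}\,(fE_i^{(r)}K_i^s)(gE_i^{(s)}).
\end{equation}
Similarly, for homogeneous $f,g$, the element $(fg)F_i^{(n)}$ is the sum of the products $(fF_i^{(r)})(gF_i^{(s)})$, $r+s=n$, each multiplied by a power of $q$.

For a $\kk$-submodule $\fa\subset\KK$, let $\G(\fa)$ be the span of the homogeneous elements which take values in $\fa$ on all monomials in the $E_i^{(r)},F_i^{(r)}$. It is enough to test on products $yx$, with $y$ a monomial in the $F_i^{(r)}$ and $x$ a monomial in the $E_i^{(r)}$. Put $\G=\G(\kk)={\cal O}_q(G)$. Each $\G(\fa)$ is a $\G$-bimodule, stable under the divided powers.

We use the following known facts.
\begin{itemize}
\item[(F1)] Modules are semisimple and have the classical characters. The simple module $V_\lambda$ is the quotient of the Verma module on $v_\lambda$ by the submodule generated by the singular vectors $F_i^{(\lambda,\alpha_i^\vee)+1}v_\lambda$ (\cite{APW,Ja}).
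\item[(F2)] The braiding is a module isomorphism $\sigma:M\otimes V_\lambda\to V_\lambda\otimes M$ which sends $m\otimes v_\lambda$ to a nonzero multiple of $v_\lambda\otimes m$, for every weight vector $m$ (\cite{Ja}, Ch.~7).
\item[(F3)] $\G$ is a Hopf algebra over $\kk$. It is a free $\kk$-module on the dual canonical basis, so $\G(\fa)=\fa\G$ for ideals $\fa\subset\kk$ (\cite{Ka1,Lu2}).
\item[(F4)] Let ${\bf B}$ be the canonical basis of $V_\lambda$, and let $\Sigma_N\subset{\bf B}^N$ be the connected component of $v_\lambda^{\otimes N}$ in the tensor power of the crystal. Then $V_\lambda^{\otimes N}$ has a basis indexed by ${\bf B}^N$, unitriangular over $\kk$ with respect to the pure tensors. Its members indexed by $\Sigma_N$ form the canonical basis of $V_{N\lambda}$ (\cite{Lu1}, 27.1.7 and 27.3).
\item[(F5)] The crystal ${\bf B}$ is isomorphic to the crystal of Lakshmibai--Seshadri paths of shape $\lambda$. Concatenation identifies $\Sigma_N$ with such paths of shape $N\lambda$. Each of these paths consists of at most $|W|$ straight segments, directed along elements of $W\lambda$ (\cite{Li1,Ka2}).
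\end{itemize}

Fix a proper subset $I$ of the indices $i$. Let $W^I$ be the set of shortest representatives of the cosets $wW_I$. Let $X_I$ be the set of dominant weights orthogonal to all $\alpha_i$, $i\in I$, and let $\omega\in X_I$ be the sum of the fundamental weights with $i\notin I$. Define a linear function $\deg$ on weights by $\deg\alpha_i=0$ for $i\in I$ and $\deg\alpha_i=1$ for $i\notin I$.

Let $U_P$ be generated by $U^0$, $U^+$ and the $F_i$, $i\in I$. Let $J\subset U^-$ be spanned by the monomials containing some $F_i$ with $i\notin I$. The triangular decomposition gives
\begin{equation}\label{eq:split}
U=U_P\oplus JU\qquad\mbox{as right $U_P$-modules.}
\end{equation}
Let $\pi$ denote restriction to $U_P$, and put $\B={\cal O}_q(P)=\pi(\G)$. We shall see that $\B$ is a quotient Hopf algebra also in case (A). It coacts on $\G$ by $(\id\otimes\pi)\Delta$. For $\lambda\in X_I$ let $d_\lambda=c_{\xi,v_\lambda}$, where $\xi$ has row weight $\lambda$ and $\xi(v_\lambda)=1$. Then $\chi_\lambda=\pi(d_\lambda)$ is group-like. We abbreviate $d=d_\omega$ and $\chi=\chi_\omega$, so that $d^n=d_{n\omega}$.

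\begin{defn}[\cite{Sk1}]
A {\bf Zariski local trivialization} of a $\B$-comodule algebra $\G$ is a finite family of Ore localizations $\G_w=S_w^{-1}\G$ and maps $\gamma_w:\B\to\G_w$ such that:
\begin{itemize}
\item the coaction extends to an algebra coaction on each $\G_w$;
\item $\G\to\prod_w\G_w\rightrightarrows\prod_{w,w'}\G_w\otimes_\G\G_{w'}$ is an equalizer;
\item each $\gamma_w$ is a map of $\B$-comodule algebras.
\end{itemize}
\end{defn}

By faithfully flat descent, the second condition holds whenever no nonzero left $\G$-module is killed by all the localizations (the globalization lemma, \cite{Sk2}, Section~5).

\section{Quantum principal bundles over flag varieties}

We shall realize $\B$ as a localization of a subalgebra $\R\subset\G$, and then move $\R$ into the other charts by divided powers. Put
\[ \R_\KK=\{f\in\G_\KK\mid fJ=0\},\qquad \R=\R_\KK\cap\G. \]
By~(\ref{eq:split}), $\pi$ is injective on $\R_\KK$. An element $f$ of row weight $\mu$ lies in $\R_\KK$ if and only if
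\begin{equation}\label{eq:top}
\deg\nu\le\deg\mu\quad\mbox{for every row weight $\nu$ of $fU$.}
\end{equation}
Indeed, $J$ raises the degree, while $fJ=0$ implies $fU=fU_P$. Since $(fg)U\subset(fU)(gU)$, it follows that $\R$ is a subalgebra. It contains every $d_\lambda$, $\lambda\in X_I$, and $\Delta\R_\KK\subset\R_\KK\otimes\G_\KK$.

\begin{lem}\label{lem:tau}
For $w\in W^I$ there is an algebra map $\tau_w:\R_\KK\to\G_\KK$ which sends $\R$ into $\G$, changes row weight $\mu$ to $w\mu$, and satisfies $\Delta\tau_w=(\tau_w\otimes\id)\Delta$.
\end{lem}

\begin{proof}
Fix a reduced expression $w=s_{i_l}\cdots s_{i_1}$ and put $w_k=s_{i_k}\cdots s_{i_1}$. The roots $\beta_k=w_{k-1}^{-1}\alpha_{i_k}$ are the positive roots made negative by $w$. As $w\in W^I$, they have positive degree. For $0\ne f\in\R_\KK$ of row weight $\mu$ define
\[ \tau_0f=f,\qquad \tau_kf=(\tau_{k-1}f)E_{i_k}^{(m_k)},\qquad m_k=(w_{k-1}\mu,\alpha_{i_k}^\vee). \]
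Suppose that $\tau_{k-1}f$ is nonzero, of row weight $w_{k-1}\mu$. The weights of $fU$ form a $W$-invariant set, so by~(\ref{eq:top}) they do not include $w_{k-1}\mu+\alpha_{i_k}=w_{k-1}(\mu+\beta_k)$. Hence $(\tau_{k-1}f)F_{i_k}=0$. By ${\mathfrak{sl}}_2$-theory, $m_k\ge0$ and
\begin{equation}\label{eq:string}
(\tau_kf)F_{i_k}^{(m_k)}=\tau_{k-1}f,\qquad (\tau_{k-1}f)E_{i_k}^{(r)}=0=(\tau_kf)F_{i_k}^{(r)}\quad(r>m_k).
\end{equation}
So $\tau_kf$ is nonzero, of row weight $w_k\mu$.

Suppose that $\tau_{k-1}$ is multiplicative. Let $f,g$ have exponents $m_k=r$ and $m_k=s$. By~(\ref{eq:string}), only the term $(r,s)$ survives when~(\ref{eq:leibniz}) is applied to $(\tau_{k-1}f)(\tau_{k-1}g)$ with $n=r+s$. In that term $K_{i_k}^s$ acts by $q_{i_k}^{-rs}$, which cancels the coefficient. So $\tau_k$ is multiplicative. Put $\tau_w=\tau_l$. The remaining claims hold because divided powers preserve $\G$ and $\Delta(fx)=\sum f_{(1)}x\otimes f_{(2)}$.
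\end{proof}

Put $t_w=\tau_w(d)$ and $S_w=\{t_w^n\mid n\ge0\}$. Then $t_w^n=c_{\xi,v_{n\omega}}$ with $\xi$ of extremal row weight $nw\omega$.

\begin{lem}\label{lem:cancel}
Let $f\in\G_\KK$. If $ft_w$ or $t_wf$ lies in $\G(\fa)$, then so does $f$. In particular, $t_w$ is not a zero divisor.
\end{lem}

\begin{proof}
We may take $f$ homogeneous. We prove the claim for $\tau_kd$ by induction on $k$, treating right multiplication; the other side is the same. The function $d$ vanishes on a product of homogeneous elements of $U^-U^0$ and $U^0U^+$ unless both have weight zero. So $(fd)(yx)$ is a power of $q$ times $f(yx)$, for monomials $y$ and $x$ as in Section~1. This settles $k=0$.

Suppose that $f\,\tau_kd\in\G(\fa)$ and $f\notin\G(\fa)$. Let $r$ be maximal with $f'=fF_{i_k}^{(r)}\notin\G(\fa)$. Apply $F_{i_k}^{(r+m_k)}$ to the product. By~(\ref{eq:string}) and the maximality of $r$, the result is a power of $q$ times $f'\,\tau_{k-1}d$, modulo $\G(\fa)$. So $f'\,\tau_{k-1}d\in\G(\fa)$, contradicting the induction hypothesis.
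\end{proof}

\begin{lem}\label{lem:ore}
If $f\in\G$, then $t_w^nf\in\G t_w$ and $ft_w^n\in t_w\G$ for all large $n$. Hence $S_w$ is a two-sided Ore set.
\end{lem}

\begin{proof}
Let $\Gamma_{n,\gamma}$ be the space of all $c_{\xi,v_{n\omega}}$ of row weight $nw\omega+\gamma$. Its dimension is the multiplicity of $n\omega+w^{-1}\gamma$ in $V_{n\omega}$. This is bounded independently of $n$ by the dimension of a weight space of $U^-$. By Lemma~\ref{lem:cancel}, multiplication by $t_w$ on either side embeds $\Gamma_{n-1,\gamma}$ in $\Gamma_{n,\gamma}$. Therefore
\[ \Gamma_{n,\gamma}=\Gamma_{n-1,\gamma}\,t_w=t_w\,\Gamma_{n-1,\gamma}\qquad\mbox{for large $n$.} \]
Let $f=c_{\eta,m}$ be a homogeneous coefficient of $M$, and write $t_w^n=c_{\xi,v}$. By (F2), $t_w^nf$ is a multiple of $c_{(\xi\otimes\eta)\sigma,\,m\otimes v}$. Since $\sigma$ preserves weights, this lies in $\sum_\gamma\G_\KK\Gamma_{n,\gamma}$, where $\gamma$ runs over the finitely many differences of weights of $M$. Thus $t_w^nf=gt_w$ for large $n$, with $g\in\G_\KK$. Lemma~\ref{lem:cancel} gives $g\in\G$. Using $\sigma^{-1}$ we get the other inclusion. The Ore conditions follow by iteration.
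\end{proof}

\begin{lem}\label{lem:P}
$\B=\bigcup_n\pi(\R)\chi^{-n}$. Moreover, $\B$ is flat over $\kk$ and is a quotient Hopf algebra of $\G$.
\end{lem}

\begin{proof}
Let $f=c_{\xi,m}\in\G$ be a homogeneous coefficient of $M$. Let $N=U\otimes_{U_P}\KK v$ be the (infinite-dimensional) parabolic Verma module of highest weight $n\omega$. By the tensor identity, $M\otimes N$ is induced from the $U_P$-module $M\otimes v$. So~(\ref{eq:split}) gives a decomposition, compatible with weights,
\[ M\otimes N=(M\otimes v)\oplus J(M\otimes N). \]
Let $\tilde\xi$ be the functional equal to $\xi$ on the first summand and to zero on the second.

By (F1), the kernel $N'$ of $N\to V_{n\omega}$ lives in degrees at most $\deg(n\omega)-n-1$. For large $n$, therefore, $M\otimes N'$ has no weight in common with $M\otimes v$, and $\tilde\xi$ descends to $M\otimes V_{n\omega}$. The homogeneous element $r=c_{\tilde\xi,\,m\otimes v_{n\omega}}$ vanishes on $JU$ and agrees with $fd^n$ on $U_P$. Each test monomial $yx$ lies in $JU$ or in $U_P$, so $r\in\R$. Thus $\pi(f)=\pi(r)\chi^{-n}$. The opposite inclusion is clear, since $\chi^{-1}=\pi(Sd)$.

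It remains to treat flatness in case (A). There $\R$ is the kernel of the map $f\mapsto(fy)_y$ from $\G$ to a direct sum of copies of $\G$, indexed by the monomials $y\in J$. As $\G$ is free and $\kk$ has global dimension $2$, $\R$ is projective. Hence the increasing union $\B$ is flat. So $\B\otimes\B$ has no torsion, and the Hopf structure over $\KK$ restricts to $\B$.
\end{proof}

\begin{lem}\label{lem:cover}
If a left $\G$-module $Y$ satisfies $S_w^{-1}Y=0$ for all $w\in W^I$, then $Y=0$.
\end{lem}

\begin{proof}
Take $\lambda=\omega$ in (F4) and put $p_b=c_{b^*,v_\omega}\in\G$ for $b\in{\bf B}$. By unitriangularity, the words $p_{b_1}\cdots p_{b_N}$ with $(b_1,\dots,b_N)\in\Sigma_N$ span over $\kk$ all the elements $c_{e^*,v_{N\omega}}$, where $e$ runs over the canonical basis of $V_{N\omega}$. Write $d^N=c_{\xi,v_{N\omega}}$. Then
\[ 1=\epsilon(d^N)=\sum_eS(c_{\xi,e})\,c_{e^*,v_{N\omega}}, \]
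so for each $N$ these words generate $\G$ as a left ideal.

If $b$ has weight $w\omega$, then $p_b$ is proportional to $t_w$, and the factor lies in $\kk$ by Lemma~\ref{lem:cancel}. By (F5), the path of a word in $\Sigma_N$ has fewer than $|W|$ corners. Mark the letters which contain a corner or begin at one. Adjacent unmarked letters are straight paths in the same direction. So each word is a $\kk$-multiple of a product
\begin{equation}\label{eq:word}
t_{w_s}^{k_s}\,p_{b'_s}\cdots t_{w_1}^{k_1}\,p_{b'_1}\,t_{w_0}^{k_0},\qquad s\le|W|,
\end{equation}
with arbitrary $w_0,\dots,w_s\in W^I$.

We claim that for fixed $y\in Y$ and $s$, all sufficiently long products~(\ref{eq:word}) kill $y$. Choose $k$ with $t_w^ky=0$ for all $w$. The products with $k_0\ge k$ kill $y$, which settles $s=0$. For the others, apply induction on $s$ to the finitely many vectors $p_bt_w^{k_0}y$ with $k_0<k$. This proves the claim. For large $N$, then, $y$ is killed by generators of the unit left ideal.
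\end{proof}

For a commutative ring $\kk'$ with a unit $q$, the algebras ${\cal O}_q(G)$ and ${\cal O}_q(P)$ are defined by base change from case (A).

\begin{theorem}\label{thm:bundle}
For every $G$ and $P$, the Ore sets $S_w$, $w\in W^I$, and the maps
\[ \gamma_w\big(\pi(r)\chi^{-n}\big)=\tau_w(r)\,t_w^{-n},\qquad r\in\R, \]
form a Zariski local trivialization of the ${\cal O}_q(P)$-comodule algebra ${\cal O}_q(G)$. This holds in cases (A) and (B), and over every commutative ring with a unit $q$.
\end{theorem}

\begin{proof}
The coaction sends $t_w$ to $t_w\otimes\chi$, which is invertible in $\G_w\otimes\B$. So it extends to $\G_w$. The localizations cover by Lemma~\ref{lem:cover}. By Lemma~\ref{lem:P}, $\B$ is the right ring of fractions of $\pi(\R)\cong\R$ at the powers of $\chi$. Since $\tau_w(d)=t_w$ is invertible in $\G_w$, the algebra map $\tau_w$ extends to $\gamma_w$. The algebra maps $\rho\gamma_w$ and $(\gamma_w\otimes\id)\Delta$ agree on $\pi(\R)$ by Lemma~\ref{lem:tau}; this may be checked over $\KK$, because $\G_w\otimes\B$ has no torsion. Hence they agree on $\B$.

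Now change the base. By Lemma~\ref{lem:cancel} and (F3), multiplication by $t_w$ on either side is injective on $\G/\fa\G$ for every ideal $\fa$. So its cokernel is flat, and $t_w$ is not a zero divisor in $\kk'\otimes\G$. The inclusions of Lemma~\ref{lem:ore}, the coactions and the maps $\gamma_w$ pass to $\kk'\otimes\G$. Lemma~\ref{lem:cover} applies to modules over $\kk'\otimes\G$, as they are $\G$-modules.
\end{proof}

\section{Coherent states and the resolution of unity}

For the moment let $\pi:\G\to\B$ be any surjection of Hopf algebras over $\CC$, with a Zariski local trivialization. Let $V$ be a $\G$-comodule, and let $v\in V$ satisfy $(\id\otimes\pi)\rho v=v\otimes\chi$ for a group-like $\chi$. Following~\cite{Sk1}, a {\bf family of coherent vectors} consists of elements $C_w\in V\otimes\G_w^{{\rm co}\B}$ such that $C_w\gamma_w(\chi)=\rho v$. Its existence is assumed in~\cite{Sk1}, but it is automatic.

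\begin{prop}\label{prop:exist}
The family exists and is unique: $C_w=(\rho v)\,\gamma_w(\chi^{-1})$.
\end{prop}

\begin{proof}
By coassociativity, coacting by $\B$ on the second leg of $\rho v$ gives $\rho v\otimes\chi$. The element $\gamma_w(\chi^{-1})$ is inverse to $\gamma_w(\chi)$, and its coaction is $\gamma_w(\chi^{-1})\otimes\chi^{-1}$. So the product is coinvariant, and it is the only solution.
\end{proof}

From now on we are in case (B) with $q>0$. We use the compact real form $K_i^*=K_i$, $E_i^*=F_iK_i$, $F_i^*=K_i^{-1}E_i$, as in~\cite{NT,BGN}. Modules are unitary, $\|v_\lambda\|=1$, and $c_{\xi,m}(x)=\langle\xi|xm\rangle$. The matrix of coefficients of a module in an orthonormal basis is unitary.

Let $\int$ be the Haar state, and let $L^2$ be the completion of $\G$ for $\langle f|g\rangle=\int f^*g$. Let $\|f\|$ be the norm of left multiplication by $f$ on $L^2$. Then $\|c_{\xi,m}\|\le\|\xi\|\,\|m\|$. The orthogonality relations of {\sc Woronowicz} (\cite{Wo}; \cite{NT}, Sections 1.4 and 2.4) say that coefficients of inequivalent simple modules are orthogonal, and that on $V_\lambda$
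\begin{equation}\label{eq:orth}
\int c_{\xi,m}\,c_{\xi',m'}^*=\frac{\langle\xi|\xi'\rangle\,\langle m'|K_{2\varrho}^{-1}m\rangle}{\dim_qV_\lambda}.
\end{equation}

Choose an orthonormal basis $e_0=v_\lambda,e_1,\dots$ of $V_\lambda$. Put $u_{ij}=c_{e_i,e_j}$, $u_i=u_{i0}$ and
\[ Z_\lambda=\rho v_\lambda=\sum_ie_i\otimes u_i,\qquad Z_\lambda^*Z_\lambda=\sum_iu_i^*u_i=1. \]
As in~\cite{Sk1}, $d\mu_w(\chi)$ stands for $\gamma_w(\chi)\gamma_w(\chi)^*$, and $\gamma_w(\chi)^*\langle C_w|$ means $(C_w\gamma_w(\chi))^*$.

\begin{theorem}\label{thm:unity}
Let $G$ and $P$ be arbitrary, let $q>0$, $q\ne1$, and let $\lambda\in X_I$. Then $V_\lambda$ has a unique family of coherent vectors through $v_\lambda$ on the charts of Theorem~\ref{thm:bundle}. The element $|C_w\rangle\,d\mu_w(\chi_\lambda)\,\langle C_w|$ does not depend on $w$, and
\[ \int|C\rangle\,d\mu(\chi_\lambda)\,\langle C|=a_\lambda\cdot\id,\qquad
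a_\lambda=\frac{q^{-2(\lambda,\varrho)}}{\dim_qV_\lambda}=\prod_{\beta>0}\frac{1-q^{2(\varrho,\beta)}}{1-q^{2(\lambda+\varrho,\beta)}}>0 . \]
\end{theorem}

\begin{proof}
The family exists by Theorem~\ref{thm:bundle} and Proposition~\ref{prop:exist}. In every chart the integrand is $Z_\lambda Z_\lambda^*$. By~(\ref{eq:orth}), $\int u_iu_k^*=a_\lambda\delta_{ik}$. The product formula is Weyl's character formula for $\dim_qV_\lambda$.
\end{proof}

Every dominant weight lies in $X_\emptyset$, so all irreducible representations are covered. For $q<1$ the product formula shows that $a_\lambda\ge\prod_{\beta>0}(1-q^{2(\varrho,\beta)})$ for all $\lambda$. This uniform bound is used in Sections 5 and 6.

\section{Tensoring with a large highest weight}

In this section $q=1$ is allowed. For $q\ne1$ we need the normalized braiding. It satisfies $\sigma_{M,N}^*=\sigma_{N,M}$, and $\sigma(m\otimes v_\lambda)=q^{(\beta,\lambda)}v_\lambda\otimes m$ for $m$ of weight $\beta$. By Drinfeld's formula (see \cite{NT}, Ch.~2, and \cite{DZ}),
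\begin{equation}\label{eq:drinfeld}
\sigma^*\sigma=q^{\Omega(\nu)-\Omega(\mu)-\Omega(\lambda)}\quad\mbox{on the $\nu$-isotypic part of $V_\mu\otimes V_\lambda$.}
\end{equation}
For $\lambda\in X_I$ put
\[ n(\lambda)=\min_{i\notin I}\,(\lambda,\alpha_i),\qquad
\varepsilon_\lambda=\begin{cases}\min(q,q^{-1})^{2n(\lambda)},&q\ne1,\\ (1+n(\lambda))^{-1},&q=1.\end{cases} \]
Write $M\odot V_\lambda$ for $M\otimes V_\lambda$ if $q\ge1$, and for $V_\lambda\otimes M$ if $q<1$. Use the same sign for vectors. Let $M^+\subset M$ be the common kernel of the $E_i$, $i\in I$.

\begin{theorem}\label{thm:CG}
For every module $M$ there is a constant $A$ such that the following hold for all $\lambda\in X_I$.

(a) Let $\Pi$ be the orthogonal projection of $M\odot V_\lambda$ onto the span of the highest weight vectors, and $\Pi^+$ the one onto $M^+\odot v_\lambda$. Then $\|\Pi-\Pi^+\|^2\le A\varepsilon_\lambda$.

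(b) If $M=V_\mu$ with $\mu\in X_I$ and $m\perp v_\mu$, then the component of $m\odot v_\lambda$ in $V_{\mu+\lambda}$ has squared norm at most $A\varepsilon_\lambda\|m\|^2$.
\end{theorem}

Take $q\ge1$, $M=V_\mu$, $I=\{i\mid(\mu,\alpha_i)=0\}$ and $\lambda=N\mu$ with $N\to\infty$. Then (a) says that the highest weight vectors of $V_\mu\otimes V_{N\mu}$ approach $V_\mu\otimes v_{N\mu}$, and (b) says that $v_\mu^\perp\otimes v_{N\mu}$ becomes orthogonal to $V_{(N+1)\mu}$. These are the two properties conjectured in~\cite{BGN}, here in operator norm and with a rate.

\begin{proof}
We may assume $M=V_\mu$. Let $m$ be a unit vector of weight $\beta$, and decompose $z=m\odot v_\lambda=\sum_\nu z_\nu$ into isotypic components. Put $x_\nu=\Omega(\nu)-\Omega(\lambda+\beta)$ and $t=\max(q,q^{-1})$.

If $q>1$, then $\|\sigma z\|^2=q^{2(\beta,\lambda)}$. If $q<1$, then $\|\sigma^{-1}z\|^2=q^{-2(\beta,\lambda)}$. Compute the same norms by~(\ref{eq:drinfeld}), and use $\Omega(\lambda+\beta)=\Omega(\lambda)+\Omega(\beta)+2(\lambda,\beta)$. In both cases we get
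\begin{equation}\label{eq:moment}
\sum_\nu\|z_\nu\|^2\,t^{x_\nu}=t^{\Omega(\mu)-\Omega(\beta)}.
\end{equation}
If $q=1$, the Casimir operator has expectation $\Omega(\mu)+\Omega(\lambda)+2(\beta,\lambda)$ in $z$, whence
\begin{equation}\label{eq:moment1}
\sum_\nu\|z_\nu\|^2\,x_\nu=\Omega(\mu)-\Omega(\beta).
\end{equation}

If $z_\nu\ne0$, then $\nu=\lambda+\beta'$, where $\beta'$ is a weight of $M$ and $\beta'-\beta$ is a sum of simple roots. We have
\[ x_\nu=2(\lambda,\beta'-\beta)+\Omega(\beta')-\Omega(\beta). \]
Let $A_0$ bound the differences of values of $\Omega$ on the weights of $M$. Then always $x_\nu\ge-A_0$, and $x_\nu\ge2n(\lambda)-A_0$ if $\deg\beta'>\deg\beta$. Let $z'$ be the sum of the $z_\nu$ with $\deg\beta'>\deg\beta$. From~(\ref{eq:moment}) we get $\|z'\|^2\le t^{2A_0-2n(\lambda)}$. From~(\ref{eq:moment1}) we get $n(\lambda)\|z'\|^2\le A_0$. So in all cases
\[ \|z'\|^2\le A\varepsilon_\lambda . \]
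All the projections in the statement preserve weights, so it is enough to estimate them on weight vectors.

In (b), every weight $\beta\ne\mu$ has $\deg\beta<\deg\mu$, because $F_iv_\mu=0$ for $i\in I$. So $z_{\mu+\lambda}$ is a summand of $z'$, and (b) follows.

For (a), note that for $i\in I$ the operators $E_i,F_i$ act on $M\odot v_\lambda$ through $M$ alone. Let $m\in M^+$, and let $z_\nu$ be a component with $\deg\beta'=\deg\beta$. It is killed by $E_i$ for $i\in I$, because $z$ is. It is killed by $E_i$ for $i\notin I$, because $V_\nu$ has no weight of degree above $\deg\nu$. So $z-z'$ lies in the range of $\Pi$, and $\|(1-\Pi)\Pi^+\|^2\le A\varepsilon_\lambda$.

The orthogonal projection onto $M\odot v_\lambda$ commutes with $E_i$, $i\in I$. So it maps the range of $\Pi$ into that of $\Pi^+$. It does so injectively, since a highest weight vector orthogonal to $M\odot v_\lambda$ is orthogonal to $U^-(M\odot v_\lambda)=M\odot V_\lambda$. Thus ${\rm rank}\,\Pi\le{\rm rank}\,\Pi^+$. If $A\varepsilon_\lambda<1$, the estimate just proved gives the opposite inequality. For projections of equal finite rank, $\|\Pi-\Pi^+\|=\|(1-\Pi)\Pi^+\|$, and (a) follows. If $A\varepsilon_\lambda\ge1$, then (a) is trivial.
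\end{proof}

\section{Resolution of observables}

Let $M^L$ be the space of vectors of weight zero in $M$ killed by $E_i$ and $F_i$ for $i\in I$. The coefficients $c_{\eta,m}$ with $m\in M^L$ form a $*$-subalgebra $\X\subset\G$, the algebra of functions on the quantum flag manifold. For $f\in\X$ and $H\in{\rm End}\,V_\lambda$ define the {\bf Toeplitz operator} and the {\bf covariant symbol} by
\[ T_\lambda(f)=a_\lambda^{-1}\int|C_w\rangle\,\gamma_w(\chi_\lambda)\,f\,\gamma_w(\chi_\lambda)^*\,\langle C_w|
=a_\lambda^{-1}\int Z_\lambda fZ_\lambda^*,\qquad {\rm sb}_\lambda(H)=Z_\lambda^*HZ_\lambda . \]
Both maps are completely positive, and ${\rm sb}_\lambda(\id)=1$. Theorem~\ref{thm:unity} is the statement $T_\lambda(1)=\id$. The composite ${\rm sb}_\lambda T_\lambda$ is the Berezin transform.

\begin{theorem}\label{thm:toeplitz}
(a) Let $0<q<1$ and $f,g\in\X$. There is a constant $A$ such that, for all $\lambda\in X_I$,
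\[ \|T_\lambda(fg)-T_\lambda(f)T_\lambda(g)\|\le Aq^{2n(\lambda)},\qquad \|{\rm sb}_\lambda T_\lambda(f)-f\|\le Aq^{2n(\lambda)}. \]
In particular, $\|f\|-Aq^{2n(\lambda)}\le\|T_\lambda(f)\|\le\|f\|$.

(b) For every $q>0$, $q\ne1$, there are $f\in\X$ and $A'>0$ such that, for all $\lambda\in X_I$,
\[ \|{\rm sb}_\lambda T_\lambda(f)-f\|\ge A'\min(1,q^{2n(\lambda)}). \]
So the rate for the Berezin transform in (a) is optimal, and there is no convergence for $q>1$.
\end{theorem}

\begin{proof}
Let $f=c_{\eta,m}$ with $m\in M^L$, and write $v=v_\lambda$. Let $Q$ be the projection of $V_\lambda\otimes M$ onto its $\lambda$-isotypic part, and put $m^\sharp=(1-Q)(v\otimes m)$. On vectors of weight $\lambda$, $Q$ is the projection onto the highest weight vectors. So for $q<1$, Theorem~\ref{thm:CG}(a) gives
\begin{equation}\label{eq:sharp}
\|m^\sharp\|\le A_1q^{n(\lambda)}\|m\|.
\end{equation}

{\it Products.} By Theorem~\ref{thm:unity}, the Bargmann map $Y\xi=a_\lambda^{-1/2}c_{\xi,v}^*$ is an isometry $V_\lambda\to L^2$, and $T_\lambda(f)=Y^*fY$. With $H_g=(1-YY^*)gY$ we have
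\[ T_\lambda(fg)-T_\lambda(f)T_\lambda(g)=H_{f^*}^*H_g. \]
Now $f^*Y\xi=a_\lambda^{-1/2}c_{\xi\otimes\eta,\,v\otimes m}^*$. As $Q(v\otimes m)$ is zero or a highest weight vector of weight $\lambda$, its contribution lies in the range of $Y$. Hence
\[ \|H_{f^*}\|\le a_\lambda^{-1/2}\,\|\eta\|\,\|m^\sharp\|. \]
For $q<1$ this is $O(q^{n(\lambda)})$, by~(\ref{eq:sharp}) and the uniform lower bound on $a_\lambda$. Since $\X^*=\X$, the same holds for $H_g$. This proves the first estimate.

{\it The Berezin transform.} Invariance of the Haar state gives
\[ \Big(\int u_ifu_k^*\Big)1=\sum_{j,l}\sum u_{ij}f_{(1)}u_{kl}^*\int u_jf_{(2)}u_l^* . \]
Multiply by $u_i^*$ on the left and by $u_k$ on the right, sum over $i$ and $k$, and use unitarity. We obtain
\[ {\rm sb}_\lambda T_\lambda(f)=a_\lambda^{-1}\sum f_{(1)}\int u_0f_{(2)}u_0^* . \]
By~(\ref{eq:orth}), $a_\lambda^{-1}\int u_0\,c_{m',m}\,u_0^*=\langle v\otimes m'|Q(v\otimes m)\rangle$ for all $m'\in M$. Thus
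\[ {\rm sb}_\lambda T_\lambda(c_{\eta,m})=c_{\eta,bm},\qquad\mbox{where}\quad\langle m'|bm\rangle=\langle v\otimes m'|Q(v\otimes m)\rangle . \]
The operator $b$ preserves weights and commutes with $E_i,F_i$ for $i\in I$, so it preserves $M^L$. On $M^L$ it is self-adjoint, with $\langle m|(1-b)m\rangle=\|m^\sharp\|^2$. The second estimate now follows from~(\ref{eq:sharp}). The bounds on $\|T_\lambda(f)\|$ follow because $T_\lambda$ and ${\rm sb}_\lambda$ are contractions.

{\it The lower bound.} Choose $m\in M^L$ with $E_im\ne0$ for all $i\notin I$. The tensor product of $v_\omega$ with a lowest weight vector of $V_\omega^*$ will do. Fix $i\notin I$ and put $l=(\lambda,\alpha_i^\vee)$. Then
\[ E_im^\sharp=E_i(v\otimes m)=q_i^l\,v\otimes E_im . \]
On the weight space of weight $\lambda$ in $V_\lambda\otimes M$, the operator $E_i^*E_i=F_iK_iE_i$ has eigenvalues $q_i^{l+2}[j]_{q_i}[l+j+1]_{q_i}$, where $j$ is bounded in terms of $M$ alone. These are at most a constant times $\max(1,q_i^{2l})$. So $\|m^\sharp\|^2\ge A_2\min(1,q^{2(\lambda,\alpha_i)})$, with $A_2>0$ independent of $\lambda$ and $i$.

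Take $i$ with $(\lambda,\alpha_i)=n(\lambda)$, and take $f=c_{m,m}$. Then $\epsilon(f-{\rm sb}_\lambda T_\lambda f)=\|m^\sharp\|^2$. The counit is bounded on the finite-dimensional space of coefficients of $M$, and (b) follows.
\end{proof}

\section{Minimal uncertainty}

Let $V=V_\lambda$, where $\lambda\ne0$ is dominant, and let $q\ne1$. {\sc Delbourgo} and {\sc Zhang}~\cite{DZ} measure the uncertainty of a unit vector $\phi\in V$ by the expectation in $\phi\otimes\phi$ of
\[ D=\frac{q^{2\Omega(\lambda)}-\sigma^2}{q-q^{-1}}. \]
As $q\to1$, this becomes the dispersion of the Casimir element. For dominant $\nu<2\lambda$ we have $\Omega(\nu)<\Omega(2\lambda)$. So by~(\ref{eq:drinfeld}) the least eigenvalue of $D$ is
\[ \delta_{\min}=\frac{q^{2\Omega(\lambda)}-q^{2(\lambda,\lambda)}}{q-q^{-1}}, \]
and its eigenspace is $V_{2\lambda}$. \v{S}koda asks whether the average dispersion of the coherent family equals this minimum. We let an arbitrary noncommutative family compete.

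\begin{defn}
A {\bf family of states} in $V$ is an element $\psi=\sum e_i\otimes\psi_i$ of $V\otimes B(\HH)$, where $\HH$ is a Hilbert space, such that $\sum\psi_i^*\psi_i=1$. For ${\bf i}=(i_1,\dots,i_n)$ put $e_{\bf i}=e_{i_1}\otimes\cdots\otimes e_{i_n}$, $\psi_{\bf i}=\psi_{i_1}\cdots\psi_{i_n}$ and $\psi^{(n)}=\sum e_{\bf i}\otimes\psi_{\bf i}$. The {\bf dispersion} of $\psi$ is the operator $\delta(\psi)=\psi^{(2)*}D\,\psi^{(2)}$ on $\HH$.
\end{defn}

Each $\psi^{(n)}$ is an isometry $\HH\to V^{\otimes n}\otimes\HH$. Hence $\delta(\psi)\ge\delta_{\min}$, with equality exactly when $\psi^{(2)}\in V_{2\lambda}\otimes B(\HH)$.

\begin{theorem}\label{thm:unc}
(a) The coherent family satisfies $\delta(Z_\lambda)=\delta_{\min}\cdot1$.

(b) Let $0<q<1$. A family $\psi$ satisfies $\delta(\psi)=\delta_{\min}\cdot1$ if and only if there is a $*$-representation $\Theta$ of $\G$ on a Hilbert space containing $\HH$, such that each $\Theta(u_i)$ leaves $\HH$ invariant and restricts to $\psi_i$.
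\end{theorem}

\begin{proof}
We have $Z_\lambda^{(2)}=\rho(v_\lambda\otimes v_\lambda)\in V_{2\lambda}\otimes\G$. This proves (a), and also the ``if'' part of (b), since the quadratic relations pass to invariant subspaces.

Now let $\psi$ be minimal. We first show that $\psi^{(n)}\in V_{n\lambda}\otimes B(\HH)$, by Kostant's Casimir argument. Let $N_n\subset V^{\otimes n}$ be the submodule of tensors lying in $V_{2\lambda}$ in every pair of adjacent positions. Then $\psi^{(n)}\in N_n\otimes B(\HH)$. By induction $N_n\subset V_{(n-1)\lambda}\otimes V$. The double braiding of these two factors is a product of $2(n-1)$ adjacent braidings, each acting on $N_n$ by $q^{(\lambda,\lambda)}$. By~(\ref{eq:drinfeld}), every constituent $V_\nu$ of $N_n$ satisfies
\[ \Omega(\nu)=\Omega((n-1)\lambda)+\Omega(\lambda)+2(n-1)(\lambda,\lambda)=\Omega(n\lambda). \]
This forces $\nu=n\lambda$.

Let $P_n$ be the projection of $V^{\otimes n}$ onto $V_{n\lambda}$. Since $u_{\bf i}=c_{P_ne_{\bf i},\,v_{n\lambda}}$, Theorem~\ref{thm:unity} gives
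\[ \int u_{\bf i}u_{\bf j}^*=a_{n\lambda}\langle e_{\bf i}|P_ne_{\bf j}\rangle \]
if ${\bf i}$ and ${\bf j}$ both have length $n$. The integral vanishes if the lengths differ. Define
\[ Y_n:\HH\to L^2\otimes\HH,\qquad Y_nk=a_{n\lambda}^{-1/2}\sum_{|{\bf j}|=n}u_{\bf j}^*\otimes\psi_{\bf j}k . \]
From $P_n\psi^{(n)}=\psi^{(n)}$ and $\sum\psi_{\bf i}^*\psi_{\bf i}=1$ we get
\[ Y_n^*Y_m=\delta_{nm},\qquad Y_n^*(u_l\otimes1)Y_m=\delta_{n+1,m}\Big(\frac{a_{(n+1)\lambda}}{a_{n\lambda}}\Big)^{1/2}\psi_l . \]
So $\bar Y_N=N^{-1/2}(Y_1+\dots+Y_N)$ is an isometry. The maps $\theta_N(f)=\bar Y_N^*(f\otimes1)\bar Y_N$ are unital and completely positive on the $C^*$-completion of $\G$.

As $q<1$, the numbers $a_{n\lambda}$ converge to a positive limit. Therefore $\theta_N(u_l)\to\psi_l$. Let $\theta$ be a cluster point of the $\theta_N$ in the pointwise weak operator topology, and let $\Theta$ be its Stinespring dilation. Then $\psi_l$ is the compression of $\Theta(u_l)$ to $\HH$. For $k\in\HH$,
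\[ \sum_l\|\Theta(u_l)k\|^2=\|k\|^2=\sum_l\|\psi_lk\|^2 . \]
So the compression loses no norm, and $\Theta(u_l)k=\psi_lk$.
\end{proof}

\section{Comments on $SU_q(2)$ and on earlier work}

There is an isomorphism of Hopf $*$-algebras $U_q\cong U_{q^{-1}}$ which exchanges highest and lowest weight vectors. So for $q>1$, Theorems~\ref{thm:toeplitz}(a) and~\ref{thm:unc}(b) hold for the family through a lowest weight vector. In view of Theorem~\ref{thm:toeplitz}(b), the two families behave differently, although both resolve the unity.

For $SU_q(2)$ and $\dim V_\lambda=n+1$ we find $a_\lambda=q^{-n}/[n+1]_q$. The example in~\cite{Sk1} uses the lower Borel subgroup, and accordingly has $q^{n}/[n+1]_q$. For the three-dimensional module $M$, the computation leading to~(\ref{eq:moment}), applied to $v_\lambda\otimes m$, shows that the Berezin transform has the eigenvalue
\[ b=\frac{1-q^{2n}}{1-q^{2n+4}} . \]
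This equals $n/(n+2)$ in the limit $q\to1$. As $n\to\infty$ it tends to $1$ if $q<1$, and to $q^{-4}$ if $q>1$.

Several ingredients above are known. For $P=B$ and generic $q$, the Ore and covering properties go back to Joseph~\cite{Jo}; see also~\cite{LR}. Tanisaki described the localized algebras in that case~\cite{Ta1} and proved the covering at roots of unity~\cite{Ta2}. What Theorem~\ref{thm:bundle} adds is the trivializing maps for every parabolic subgroup, with one proof for all ground rings. The map $\tau_w$ is in essence Lusztig's braid group operator, and Lemma~\ref{lem:cover} borrows the idea of standard monomials~\cite{Li2}.

The value of $a_\lambda$ is a direct consequence of Woronowicz's relations. A resolution of unity for quantum groups of classical type, computed in the big cell, is due to {\sc Jur\v{c}o} and {\sc \v{S}\v{t}ov\'{\i}\v{c}ek}~\cite{JS}. The new part of Theorem~\ref{thm:unity} is its global geometric content in all types.

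The classical model for Theorem~\ref{thm:toeplitz} is~\cite{BMS}. Convergence of matrix algebras to the quantum flag manifold was known in rank one (\cite{VV,AKK}). It is deduced in~\cite{BGN} from the conjecture discussed after Theorem~\ref{thm:CG}, as is a description of the Cuntz--Pimsner algebras of the systems $(V_{n\lambda})_n$. The scalar case of the criterion $\psi^{(2)}\in V_{2\lambda}$ is in~\cite{DZ}. Theorem~\ref{thm:unc}(b) is a quantum group analogue of {\sc Athavale}'s theorem that commuting spherical isometries are subnormal~\cite{At}.

Some restriction on the Hopf algebras is unavoidable. For the centre of $SL_q(2)$, where $\B=\CC[g]/(g^2-1)$, there is no local trivialization: every nonzero chart is a domain, so $\gamma(g)=\pm1$, and $\gamma$ is not colinear. For Sweedler's four-dimensional Hopf algebra and the trivial comodule, the scalar $\alpha=\int1$ of~\cite{Sk1} is zero.

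\section{Open question: entropy}

Let $0<q<1$, let $\xi\in V_\lambda$ be a unit vector, and put $x=c_{\xi,v_\lambda}$. Theorem~\ref{thm:unity} says that the Husimi function $xx^*$ has mean $a_\lambda$, whatever $\xi$ is. For a convex function $\Phi$ on $[0,1]$, is $\int\Phi(xx^*)$ largest when $\xi$ is a lowest weight vector? This would be a quantum group version of the inequality of {\sc Lieb} and {\sc Solovej}~\cite{LS}. We have not proved it.

\begin{thebibliography}{99}\small
\bibitem{AKK} K.~Aguilar, J.~Kaad, D.~Kyed, The Podle\'s spheres converge to the sphere, Comm. Math. Phys. 392 (2022).
\bibitem{APW} H.~H.~Andersen, P.~Polo, K.~Wen, Representations of quantum algebras, Invent. Math. 104 (1991).
\bibitem{AFL} P.~Aschieri, R.~Fioresi, E.~Latini, Quantum principal bundles on projective bases, arXiv:1907.12751.
\bibitem{At} A.~Athavale, On the intertwining of joint isometries, J. Operator Theory 23 (1990).
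\bibitem{BGN} S.~Bhattacharjee, O.~Giselsson, S.~Neshveyev, Cartan subproduct systems, arXiv:2512.17690 (revised August 2026).
\bibitem{BMS} M.~Bordemann, E.~Meinrenken, M.~Schlichenmaier, Toeplitz quantization of K\"ahler manifolds and $gl(N)$, $N\to\infty$ limits, Comm. Math. Phys. 165 (1994).
\bibitem{DZ} R.~Delbourgo, R.~B.~Zhang, Minimal uncertainty states for quantum groups, arXiv:q-alg/9611021.
\bibitem{Ja} J.~C.~Jantzen, {\it Lectures on quantum groups}, AMS, 1996.
\bibitem{Jo} A.~Joseph, Faithfully flat embeddings for minimal primitive quotients of quantized enveloping algebras, Israel Math. Conf. Proc. 7 (1993); {\it Quantum groups and their primitive ideals}, Springer, 1995.
\bibitem{JS} B.~Jur\v{c}o, P.~\v{S}\v{t}ov\'{\i}\v{c}ek, Coherent states for quantum compact groups, arXiv:hep-th/9403114.
\bibitem{Ka1} M.~Kashiwara, Global crystal bases of quantum groups, Duke Math. J. 69 (1993).
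\bibitem{Ka2} M.~Kashiwara, Similarity of crystal bases, Contemp. Math. 194 (1996).
\bibitem{LS} E.~H.~Lieb, J.~P.~Solovej, Proof of an entropy conjecture for Bloch coherent spin states and its generalizations, Acta Math. 212 (2014).
\bibitem{Li1} P.~Littelmann, Paths and root operators in representation theory, Ann. of Math. 142 (1995).
\bibitem{Li2} P.~Littelmann, Contracting modules and standard monomial theory for symmetrizable Kac--Moody algebras, J. Amer. Math. Soc. 11 (1998).
\bibitem{LR} V.~Lunts, A.~Rosenberg, Localization for quantum groups, Selecta Math. 5 (1999).
\bibitem{Lu1} G.~Lusztig, {\it Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem{Lu2} G.~Lusztig, Study of a ${\bf Z}$-form of the coordinate ring of a reductive group, J. Amer. Math. Soc. 22 (2009).
\bibitem{NT} S.~Neshveyev, L.~Tuset, {\it Compact quantum groups and their representation categories}, SMF, 2013.
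\bibitem{Pe} A.~M.~Perelomov, Coherent states for arbitrary Lie group, Comm. Math. Phys. 26 (1972).
\bibitem{Sk1} Z.~\v{S}koda, Coherent states for Hopf algebras, arXiv:math/0303357.
\bibitem{Sk2} Z.~\v{S}koda, Localizations for construction of quantum coset spaces, arXiv:math/0301090.
\bibitem{Ta1} T.~Tanisaki, Modules over quantized coordinate algebras and PBW-bases, arXiv:1409.7973.
\bibitem{Ta2} T.~Tanisaki, Affine open covering of the quantized flag manifolds at roots of unity, arXiv:1912.08401.
\bibitem{VV} S.~Vaes, R.~Vergnioux, The boundary of universal discrete quantum groups, exactness, and factoriality, Duke Math. J. 140 (2007).
\bibitem{Wo} S.~L.~Woronowicz, Compact matrix pseudogroups, Comm. Math. Phys. 111 (1987).
\end{thebibliography}
\end{document}
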